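\documentclass{article}
\usepackage{amsmath,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{construction}{Construction}[section]

\newcommand{\ep}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathcal R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}

\title{A Short Proof of the Density Threshold for\\ Hamiltonian Traversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that every two parts of an $r$-partite graph have edge density at least $\frac12+\ep$. McGuigan recently proved that, when $r$ is large, some cycle meets each part exactly once, as conjectured by Badakhshian, Falgas-Ravry, and Sharifzadeh. We give a short, self-contained proof of this theorem and of its $K_{r,r}$-partite version. The new step is to reserve a few vertices of maximum degree into an absorber. All the necessary connections can then be made by averaging.
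\end{abstract}

\section{Introduction}\label{sec:intro}

Dirac's theorem \cite{dirac} says that a graph on $n\geq3$ vertices with minimum degree at least $n/2$ is Hamiltonian. This paper concerns a multipartite analogue, in which the hypothesis is on the densities between parts and the cycle must visit each part once.

Let $H$ be a graph. An \emph{$H$-partite graph} $G$ has a nonempty finite vertex class, or \emph{part}, $V_i$ for each $i\in V(H)$, and each of its edges joins some $V_i$ and $V_j$ with $ij\in E(H)$. Write
\[d(V_i,V_j):=\frac{e(V_i,V_j)}{|V_i||V_j|},\qquad d_H(G):=\min_{ij\in E(H)}d(V_i,V_j).\]
A \emph{Hamiltonian traversal} of $G$ is a cycle with exactly one vertex in every part. If $H$ has $r$ vertices, the corresponding critical density is
\[\pi_H(C_r):=\sup\{d_H(G): G\text{ is $H$-partite and has no Hamiltonian traversal}\}.\]
When $H=K_r$ we say ``$r$-partite'' and write $d_r$ and $\pi_r$.

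Bondy, Shen, Thomass\'e, and Thomassen \cite{bondy} found that $\pi_3(C_3)=\frac{\sqrt5-1}{2}$, and Nagy \cite{nagy} studied such thresholds for general host graphs $H$. Badakhshian, Falgas-Ravry, and Sharifzadeh \cite{badakhshian} took up spanning trees and Hamiltonian cycles. The $r$-partite threshold for spanning trees was determined asymptotically by Lengler, Martinsson, Petrova, Schnider, Steiner, Weber, and Welzl \cite{connectivity}. For cycles, it was shown in \cite{badakhshian} that $\pi_r(C_r)>\frac12$, and conjectured that $\pi_r(C_r)\to\frac12$. McGuigan proved this conjecture, together with a bipartite version.

\begin{theorem}[\cite{mcguigan}, Theorem 1.1]\label{thm:complete}
Given $\delta>0$, the inequality $\pi_r(C_r)<\frac12+\delta$ holds for all sufficiently large $r$.
\end{theorem}

\begin{theorem}[\cite{mcguigan}, Theorem 1.2]\label{thm:bip}
Given $\delta>0$, the inequality $\pi_{K_{r,r}}(C_{2r})<\frac12+\delta$ holds for all sufficiently large $r$.
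\end{theorem}

Our purpose is to give a simpler proof of both theorems. The proof in \cite{mcguigan} builds an absorber with two halves, bridges them, and covers the remaining parts by a few paths. It attaches the long paths to the absorber by a lemma on four parts, which is proved through an optimization in sixteen variables. The paths are cut and rerouted in the process, and two further rounds of absorption recover the lost parts.

We keep three ingredients of that proof. The first is the use of vertices adjacent to more than half of a part, found by averaging (\cite{mcguigan}, Lemmas 2.1 and 2.2). The second is the greedy merging of paths (\cite{mcguigan}, Algorithm 3.1). The third is one half of the absorber (\cite{mcguigan}, Claim 3.1), an instance of the absorption method of R\"odl, Ruci\'nski, and Szemer\'edi \cite{rrs}.

The new ingredient is a set of \emph{hubs}: vertices of largest possible degree into the absorber, reserved before any paths are built. Their maximality lets us attach every path whole, wherever it happens to end. This removes the four-part lemma, the rerouting, the second half of the absorber, the bridges, and the two extra rounds of absorption. The proof uses no outside results.

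Section \ref{sec:prelim} contains notation and three counting lemmas. Both theorems are proved in Section \ref{sec:ham}, and Section \ref{sec:conclusion} comments on the rate of convergence.

\section{Preliminaries}\label{sec:prelim}

For a vertex $v$ and a part $Q$, let $d(v,Q)$ be the proportion of $Q$ that is adjacent to $v$. We say that $v$ \emph{dominates} $Q$ if $d(v,Q)>\frac12$. If $d(u,Q)+d(v,Q)>1$, and in particular if $u$ and $v$ both dominate $Q$, then $u$ and $v$ have a common neighbor in $Q$.

For a family $\Q$ of parts, put
\[\deg_\Q(v):=\sum_{Q\in\Q}d(v,Q).\]
Given $\ep>0$, a part $P\notin\Q$ is \emph{$\ep$-dense to} $\Q$ if $d(P,Q)\geq\frac12+\ep$ for all $Q\in\Q$. In that case
\begin{equation}\label{eq:average}
\frac1{|P|}\sum_{v\in P}\deg_\Q(v)=\sum_{Q\in\Q}d(P,Q)\geq\left(\frac12+\ep\right)|\Q|.
\end{equation}

\begin{lemma}\label{lem:common}
Let $u,v$ be vertices, possibly equal, with $\deg_\Q(u)+\deg_\Q(v)\geq|\Q|+t$. Then at least $t$ parts $Q\in\Q$ satisfy $d(u,Q)+d(v,Q)>1$.
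\end{lemma}

\begin{proof}
Each such part contributes at most $2$ to the degree sum, and every other part contributes at most $1$.
\end{proof}

\begin{lemma}\label{lem:dominate}
Let $P_1,\dots,P_j$ each be $\ep$-dense to $\Q$. Then there are vertices $v_i\in P_i$ such that at least $(2\ep)^j|\Q|$ parts of $\Q$ are dominated by all of $v_1,\dots,v_j$.
\end{lemma}

\begin{proof}
By \eqref{eq:average}, some $v_1\in P_1$ has $2\deg_\Q(v_1)\geq|\Q|+2\ep|\Q|$. By Lemma \ref{lem:common} with $u=v=v_1$, it dominates at least $2\ep|\Q|$ parts of $\Q$. Keep only these parts, and repeat with $P_2,\dots,P_j$.
\end{proof}

The last lemma, a form of Markov's inequality, is the reason for choosing hubs of maximum degree. That choice is in the spirit of the familiar maximum-degree proof of Mantel's theorem.

\begin{lemma}\label{lem:half}
Let $P$ be $\ep$-dense to $\Q$, and let $T\subseteq P$ with $|T|\geq\frac12|P|$. Then some $y\in T$ satisfies
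\[\deg_\Q(y)+\max_{v\in P}\deg_\Q(v)\geq(1+2\ep)|\Q|.\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the maximum of $\deg_\Q$ on $P$, and let $y$ maximize $\deg_\Q$ on $T$. At least half the vertices of $P$ have degree at most $\deg_\Q(y)$, and all have degree at most $\Delta$. So the average in \eqref{eq:average} is at most $\frac12(\deg_\Q(y)+\Delta)$.
\end{proof}

We build paths with every second vertex left unspecified. The following is a slight variant of McGuigan's ``robust sequences''.

\begin{definition}
A \emph{chain} is a sequence whose terms are alternately parts and vertices, such that each vertex dominates the parts next to it and no part is used twice. Here a part is \emph{used} if it is a term or contains a term. A single part is a chain, and is both of its ends.
\end{definition}

\section{Hamiltonian traversals}\label{sec:ham}

\subsection{The lower bound}

Splitting the parts of a $2r$-partite graph into two equal sides and deleting the edges within each side shows that
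\begin{equation}\label{eq:monotone}
\pi_{2r}(C_{2r})\leq\pi_{K_{r,r}}(C_{2r}).
\end{equation}
Hence the following example, a degenerate case of a construction in \cite{badakhshian}, shows that the constant $\frac12$ is best possible in both theorems.

\begin{construction}
Take disjoint cliques on $\{x,x_1,\dots,x_{r-2}\}$ and $\{y,y_1,\dots,y_{r-2}\}$, and add the edge $xy$. With parts $\{x\}$, $\{y\}$ and $\{x_i,y_i\}$ for $1\leq i\leq r-2$, all densities are at least $\frac12$. No cycle contains both $x$ and $y$, so $\pi_r(C_r)\geq\frac12$.
\end{construction}

\subsection{Proof of Theorem \ref{thm:bip}}

Fix an integer $k\geq2$ with $1/k<\delta$, and set
\[\ep=\frac1k,\qquad m=2k(k+1),\qquad s=m-2k-1.\]
Let $r\geq k^m$, so that
\begin{equation}\label{eq:large}
(2\ep)^jr\geq2^m\geq2m\qquad\text{for }0\leq j\leq m.
\end{equation}
Let $G$ be a $K_{r,r}$-partite graph with $d_{K_{r,r}}(G)\geq\frac12+\ep$, and let $\LL$ and $\R$ be the families of parts on its two sides. It suffices to find a Hamiltonian traversal of $G$.

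The plan is to set aside a family $\W$ of $m$ parts, cover all other parts by $m$ paths (most of them single vertices), and join these paths cyclically, using one part of $\W$ for each join.

\subsubsection{Constructing the absorber and the hubs}\label{sec:hubs}

Apply Lemma \ref{lem:dominate} to any $s$ parts of $\LL$, with $\Q=\R$. By \eqref{eq:large}, we obtain vertices $a_1,\dots,a_s$ in distinct parts of $\LL$ and a family $\W\subseteq\R$ of exactly $m$ parts, each dominated by every $a_i$. This is the absorber.

Rank the other $r-s$ parts $P\in\LL$ by the value of $\max_{v\in P}\deg_\W(v)$, breaking ties arbitrarily. From each of the $k+1$ parts with the largest values, take a vertex attaining the maximum. These vertices $u_0,\dots,u_k$ are the \emph{hubs}. Let $\LL'$ consist of the parts of $\LL$ that contain no $a_i$ and no hub, and let $\R'=\R\setminus\W$. Then
\[|\LL'|=r-m+k,\qquad|\R'|=r-m.\]

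Call a vertex $y$ \emph{linkable} if, for every hub $u$, at least $2k+2$ parts of $\W$ contain a common neighbor of $y$ and $u$.

\begin{claim}\label{claim:link}
The following hold.
\begin{enumerate}
\item A vertex that dominates every part of $\W$ is linkable.
\item If $P\in\LL'$, then every $T\subseteq P$ with $|T|\geq\frac12|P|$ contains a linkable vertex.
\end{enumerate}
\end{claim}

\begin{proof}
Since $\ep m=2k+2$, Lemma \ref{lem:common} shows that $y$ is linkable whenever
\[\deg_\W(y)+\deg_\W(u)\geq(1+\ep)m\qquad\text{for every hub }u.\]
In the first case $\deg_\W(y)>\frac m2$, while $\deg_\W(u)\geq(\frac12+\ep)m$ by \eqref{eq:average}. In the second case $\deg_\W(u)\geq\max_{v\in P}\deg_\W(v)$ by the choice of the hubs, so we may take the vertex $y\in T$ given by Lemma \ref{lem:half}.
\end{proof}

\subsubsection{Covering the remaining parts}

\begin{claim}\label{claim:paths}
There are $k$ disjoint paths $S_1,\dots,S_k$ in $G$, possibly single vertices, whose ends are linkable and whose vertices together consist of one vertex from each part of $\LL'\cup\R'$.
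\end{claim}

\begin{proof}
Begin with the $r-m+k$ parts of $\LL'$ as one-term chains. We process the $r-m$ parts $Q\in\R'$ in turn, each time merging two chains into one. When we reach $Q$ there are more than $k$ chains, so we can select one end part from each of $k$ different chains. These parts lie in $\LL'$, and $2\ep k=2$. By Lemma \ref{lem:dominate} with $j=1$, some $q\in Q$ dominates two of them. Join the two chains at these ends by placing $q$ between them. After the last step there are exactly $k$ chains, which together use each part of $\LL'\cup\R'$ once.

Now replace each term $P$ that is a part by a vertex of $P$ adjacent to the vertices next to it in its chain. If $P$ is an interior term, this is possible because both neighboring terms dominate $P$. If $P$ is an end, it has at most one neighboring term, so more than half the vertices of $P$ qualify. By Claim \ref{claim:link}, we can then choose a linkable one. No two parts are consecutive in a chain, so these choices do not interfere, and the chains become the required paths.
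\end{proof}

\subsubsection{Closing the cycle}\label{sec:close}

Orient each $S_i$ arbitrarily and consider the cyclic arrangement
\[u_0,\ S_1,\ u_1,\ S_2,\ \dots,\ S_k,\ u_k,\ a_1,\ a_2,\ \dots,\ a_s.\]
It consists of one vertex from every part outside $\W$. It has $2k+1+s=m$ items, and so there are $m$ gaps between consecutive items. We fill each gap with a common neighbor of the two vertices bordering it, using each part of $\W$ once.

Exactly $2k+2$ gaps border a hub, and by Claims \ref{claim:link} and \ref{claim:paths} the other vertex at each of them is linkable. Each of these gaps can therefore be filled from at least $2k+2$ parts of $\W$, so we can fill them greedily from distinct parts.

Every other gap lies between some $a_i$ and $a_{i+1}$. These two vertices dominate every part of $\W$, so they have a common neighbor in every part of $\W$. We may thus assign the remaining $m-2k-2$ parts to the remaining $m-2k-2$ gaps in any order. The result is a Hamiltonian traversal. \qed

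\subsection{Proof of Theorem \ref{thm:complete}}

For an even number of parts, the theorem follows from Theorem \ref{thm:bip} and \eqref{eq:monotone}. So keep $k,\ep,m,s$ and $r\geq k^m$ as above, and let $G$ be a $(2r+1)$-partite graph with $d_{2r+1}(G)\geq\frac12+\ep$. We run the same proof with one extra vertex $z$ at the end of a chain.

Apply Lemma \ref{lem:dominate} to any $s+1$ parts, with $\Q$ the family of the other $2r-s\geq r$ parts. By \eqref{eq:large}, we obtain vertices $z,a_1,\dots,a_s$ in distinct parts, and $2m$ further parts dominated by all of them. Divide these $2m$ parts into families $\W$ and $\Z$ of size $m$. Set aside the part containing $z$, and split the rest into sides $\LL$ and $\R$ of size $r$, with $\W$ in $\R$ and with $\Z$ and the parts of the $a_i$ in $\LL$. This is possible since $s+m\leq r$.

Define the hubs, $\LL'$ and $\R'$ as in Section \ref{sec:hubs}. Since $m>k+1$, some $Z\in\Z$ lies in $\LL'$. In the proof of Claim \ref{claim:paths}, start with the chain $(z,Z)$ in place of $(Z)$. The chain containing $z$ always has $z$ at one end and a part of $\LL'$ at the other. So every chain still has an end part to select, and the merging proceeds as before. The resulting paths $S_1,\dots,S_k$ now also contain $z$, as an end, and $z$ is linkable by Claim \ref{claim:link} because it dominates every part of $\W$. Section \ref{sec:close} therefore applies unchanged and gives a Hamiltonian traversal of $G$. \qed

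\section{Discussion and open problems}\label{sec:conclusion}

The proof works at density $\frac12+\frac1k$ once each side has at least $k^{2k(k+1)}$ parts. Combined with the lower bound of Badakhshian, Falgas-Ravry, and Sharifzadeh \cite{badakhshian}, this gives constants $c,C>0$ such that, for large $r$,
\[\frac c{r^2}\leq\pi_r(C_r)-\frac12\leq C\sqrt{\frac{\log\log r}{\log r}}.\]
Finding the absorber is the only step that needs $r$ to be more than quadratic in $k$, so a more economical absorber would improve the upper bound.

\begin{question}
Is $\pi_r(C_r)-\frac12$ of order $r^{-2}$?
\end{question}

\begin{thebibliography}{9}

\bibitem{badakhshian}
L. Badakhshian, V. Falgas-Ravry, and M. Sharifzadeh.
On density conditions for transversal trees in multipartite graphs.
\emph{Electron. J. Combin.} 31(4) (2024), P4.51.

\bibitem{bondy}
A. Bondy, J. Shen, S. Thomass\'e, and C. Thomassen.
Density conditions for triangles in multipartite graphs.
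\emph{Combinatorica} 26 (2006), 121--131.

\bibitem{dirac}
G. A. Dirac.
Some theorems on abstract graphs.
\emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{connectivity}
J. Lengler, A. Martinsson, K. Petrova, P. Schnider, R. Steiner, S. Weber, and E. Welzl.
On connectivity in random graph models with limited dependencies.
arXiv:2305.02974 (2023).

\bibitem{mcguigan}
I. McGuigan.
Spanning structures in multipartite graph traversals.
arXiv:2608.15005 (2026).

\bibitem{nagy}
Z. L. Nagy.
A multipartite version of the Tur\'an problem -- density conditions and eigenvalues.
\emph{Electron. J. Combin.} 18(1) (2011), P46.

\bibitem{rrs}
V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi.
A Dirac-type theorem for 3-uniform hypergraphs.
\emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\end{thebibliography}

\end{document}
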